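\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\eps}{\epsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{{\sc LazyTransfer}: A Scalable Non-clairvoyant Algorithm for Unrelated Machines When Migration Is Not Free}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study online non-clairvoyant scheduling on unrelated machines when moving a job has a price. Each transfer keeps the job out of service for some time and incurs a fee, and both may depend on the job and on the endpoints. Each machine also charges for context switches. The objective is total weighted flow-time plus fees. Assuming that the overheads satisfy triangle inequalities, we give a deterministic $(1+\eps)$-speed $O(\eps^{-5}\log(1/\eps))$-competitive algorithm. Earlier scalable non-clairvoyant algorithms for unrelated machines assume that migration is instantaneous and free.

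For the classical model, we obtain a $(1+\eps)$-speed $O(1/\eps^2)$-competitive algorithm that makes $O(\eps^{-1}\log(1/\eps))$ migrations per job on average. The previous bound was logarithmic in the number of jobs and in the spread of their weights. For fixed $\eps$, the fraction of jobs that migrate $k$ or more times is $2^{-\Omega(k)}$, and we show that no deterministic constant-speed constant-competitive algorithm has a faster than exponential decay.

Both results follow from a stability property of best-response dynamics on virtual queues. A job may change queues many times, but for every way of measuring time, a constant number of stays per job account for nearly all of the weighted time spent in the queues.
\end{abstract}

\section{Introduction}

Data centers and edge networks combine servers that differ widely in how well they suit a given job. The scheduler rarely knows how long a job will run, so some of its placements turn out badly and have to be revised. A revision is expensive. The state of the job must cross a network, the job makes no progress on the way, and the transfer consumes bandwidth and energy.

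Scheduling theory handles either of these difficulties alone. If job sizes are known, weighted flow-time on unrelated machines has scalable algorithms (defined below) that never migrate a job~\cite{CGKM09,AGK12}, even when reaching a machine takes time~\cite{THLL17}. If sizes are unknown, migration is unavoidable~\cite{GIKMP12}, and there are scalable algorithms provided that it costs nothing~\cite{IKMP14,JLZ26}. The best bound on their use of migration is $O((\log n+\log W)/\eps)$ moves per job, for $n$ jobs whose weights differ by a factor of at most $W$~\cite{IKMP14}. A constant average is known for unweighted jobs on identical machines~\cite{CLLZ13}. Recent work on the overheads of non-clairvoyant scheduling concerns completion times~\cite{BIL26,JKSW26}. This leaves the following question.

\begin{quote}
Can jobs of unknown size be scheduled scalably on heterogeneous machines when every move takes time and has to be paid for?
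\end{quote}

We show that they can, with a competitive ratio that is independent of the network, the overheads, and the numbers of jobs and machines.

\subsection{Our Results}

Job $j$ has a release time $r_j$, a weight $w_j$, a rate $\ell_{ij}$ on each machine $i$, and a size $p_j$ that is revealed only at its completion time $C_j$. Its flow-time is $F_j=C_j-r_j$. An algorithm is $s$-speed $\kappa$-competitive if, with all rates multiplied by $s$, its cost is at most $\kappa$ times the offline optimum at the original rates~\cite{KP00}. It is \emph{scalable} if speed $1+\eps$ gives a ratio that depends only on $\eps$. We take $\eps\le 1/2$ in all asymptotic bounds.

Our algorithms run one job at a time on each machine. For this purpose they are told some lower bound $q_j\in(0,p_j]$, such as one instruction. Its quality affects neither the competitive ratios nor the migration bounds. In the standard model, where time sharing is allowed and preemption is free, \emph{no such bound is needed} (Section~\ref{sec:variants}).

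\paragraph{Transfer Delays and Fees.}
Each job appears at an origin and has to travel to the machines that process it. A trip takes time and costs a fee, and machine $i$ charges $b_i$ whenever it starts or resumes a job. We require two triangle inequalities, stated in~\eqref{eq:triangle}. They hold if each job has its own arbitrary metrics of delays and fees. They also hold if the overhead of a trip depends arbitrarily on the job and the destination alone. The optimum faces the same overheads, and extra speed does not shorten trips.

\begin{theorem}\label{thm:main}
[Section~\ref{sec:overhead}.] There is a deterministic non-clairvoyant $(1+\eps)$-speed $O(\eps^{-5}\log(1/\eps))$-competitive algorithm for total weighted flow-time plus fees on unrelated machines with transfer delays.
\end{theorem}

To our knowledge, no constant ratio was known at any constant speed, even with no delays and the same fee for every trip. The theorem also gives a constant ratio for weighted completion time plus fees without extra speed. With more speed, we can handle jobs whose state cannot be transferred at all.

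\begin{theorem}\label{thm:restart}
[Section~\ref{sec:variants}.] Suppose that every trip also erases the progress of the job. There is a deterministic non-clairvoyant $(4+\eps)$-speed $O(\eps^{-4}\log(1/\eps))$-competitive algorithm for the same objective, even against an optimum that keeps its progress.
\end{theorem}

\paragraph{Counting Migrations and Preemptions.}
Next we drop delays and fees, compare with an optimum that migrates freely, and ask how many moves are needed. Each job may declare a migration cost $c_j>0$, unrelated to its weight. Let $N_j$ be the number of times that it migrates.

\begin{theorem}\label{thm:count}
[Section~\ref{sec:count}.] There is a deterministic non-clairvoyant $(1+\eps)$-speed $O(1/\eps^2)$-competitive algorithm for total weighted flow-time on unrelated machines such that, for some $Q=O(\eps^{-1}\log(1/\eps))$,
\[
\sum_j c_j\,2^{N_j/(4Q)}\le 2\sum_j c_j,
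\qquad\text{and hence}\qquad
\sum_j c_jN_j\le 4Q\sum_j c_j .
\]
If all $c_j=1$, it makes $O\big(Qn+\sum_j\log(p_j/q_j)\big)$ preemptions in total.
\end{theorem}

The ratio equals the best known with unlimited migration~\cite{IKMP14,JLZ26}. With unit costs, at most $2n\cdot 2^{-k/(4Q)}$ jobs migrate $k$ or more times. In particular, no job migrates more than $4Q\log_2(2n)$ times, whatever the weights. For total completion time, Blue, Im and Lindermayr~\cite{BIL26} bound preemptions and migrations by $O(\sum_j(1+\log(p_j/q_j)))$. For fixed $\eps$, Theorem~\ref{thm:count} attains that number of preemptions for weighted flow-time, and its migration bound does not depend on the errors $p_j/q_j$.

The constant average, the exponential tail and the logarithmic maximum are all optimal up to constants that depend on $\eps$.

\begin{theorem}\label{thm:lower}
[Section~\ref{sec:lower}.] Let $s,\kappa\ge1$, $B=\lfloor4s\kappa\rfloor+1$ and $n=B^{2H}$ for an integer $H\ge2$. For every deterministic non-clairvoyant $s$-speed $\kappa$-competitive algorithm for total flow-time, there is an instance with $n$ unit-weight jobs on related machines such that, for each $1\le k<H$, at least $n/B^{2k+1}$ jobs migrate at least $k$ times.
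\end{theorem}

\subsection{Technical Contributions: Stable Reservations and Lazy Transfers}

A non-clairvoyant scheduler cannot tell whether a move will pay off. The job may finish just after it arrives, or a better machine may become free while it travels. Moreover, the scheduler has only an $\eps$ fraction of capacity to spare, so it cannot settle for placements that are good up to a constant factor.

\subsubsection{The {\sc LazyTransfer} Framework}

\paragraph{Reservations.} Each job holds a place in the virtual queue of one machine. These places evolve by the best-response dynamics of Im, Kulkarni, Munagala and Pruhs~\cite{IKMP14}. Changing a reservation is only bookkeeping. The job itself follows later, or not at all, and it is not processed while it is away from its reservation. We show that the schedule remains scalable if such absences make up an $\eps$ fraction of the weighted flow-time.

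\paragraph{Stability.} Our main lemma says that a constant number of reservations per job cover all but an $\eps$ fraction of the weighted time. Suppose that a job reaches position $x$ on machine $i$ after many improvements, all made after the first $\delta$ fraction of its life. Then the load of $i$ was far above $x$ throughout that initial period, or the job would have gone there sooner. A covering argument bounds the time for which this can occur on $i$ by the time for which its load is far above $x$. Integrating over $x$ proves the lemma with no logarithmic loss.

\paragraph{Two Clocks.} The lemma holds for every measure on the time axis. For Theorem~\ref{thm:main} we use real time, and let a job consider only machines whose overhead is small compared with its age. For Theorem~\ref{thm:count} we use an artificial clock that advances only while too much weight is absent.

\subsubsection{Comparison with Previous Techniques}

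The virtual queues, the insertion of a switching job at the tail, and the monotonicity in Lemma~\ref{lem:queues} are from~\cite{IKMP14}. That paper bounds the moves of a job by the number of times its utility can grow by a factor $1+\eps$, which is logarithmic. The Stability Lemma instead accounts for all jobs together.

We compare with the optimum by letting jobs make capped payments at non-increasing prices and averaging over a reference schedule. This is the form that J\"ager, Lindermayr and Zondervan~\cite{JLZ26} gave to the dual fitting of~\cite{AGK12,IKMP14}. We cap cumulative payments in place of payment rates. Combined with doubling as in~\cite{MPT94}, this removes time sharing. Waiting before a trip is the ski-rental rule~\cite{KMRS88}, and the credits in Section~\ref{sec:count} resemble the Landlord caching algorithm~\cite{You02}. The covering step is the one used for the Hardy--Littlewood maximal inequality.

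\subsection{Other Related Work}

Non-clairvoyant scheduling was introduced in~\cite{MPT94}, where it is shown that a constant ratio for flow-time is impossible without extra speed, even on one machine. On identical machines, random dispatch gives a scalable algorithm without migration~\cite{CGKK04}. Phillips, Stein and Wein~\cite{PSW97} study offline scheduling in networks with travel times. Awerbuch, Azar, Plotkin and Waarts~\cite{AAPW01} route circuits of unknown duration with logarithmically many reroutings each. J\"ager, Klimm, Schicker and Warode~\cite{JKSW26} study preemptions that destroy progress, for completion-time objectives on one machine and on identical machines.

\section{Scheduling with Transfer Delays and Fees}\label{sec:overhead}

There are $m$ machines and $n$ jobs. Job $j$ has $w_j,p_j>0$ and rates $\ell_{ij}\ge0$, not all zero. At speed $s$, machine $i$ processes it at rate $s\ell_{ij}$. The job is released at an origin $o_j$, which we treat as a separate location. A \emph{trip} from location $v$ to machine $i\ne v$ takes time $d_j(v,i)\ge0$, costs a fee $f_j(v,i)\ge0$, and cannot be interrupted. A job can be processed only on the machine where it is. Trips do not occupy the machines. Every start or resumption of a job on machine $i$ costs $b_i\ge0$. All data of job $j$ except $p_j$ are revealed at time $r_j$. We minimize $\sum_jw_jF_j$ plus all fees.

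The \emph{overhead} of a trip is $h_j(v,i)=d_j(v,i)+f_j(v,i)/w_j$. For distinct machines $i,i'$ we assume
\begin{equation}\label{eq:triangle}
h_j(o_j,i')\le h_j(o_j,i)+h_j(i,i'),
\qquad
h_j(i,i')\le h_j(o_j,i)+h_j(o_j,i').
\end{equation}
Some assumption is necessary. Otherwise one could make the first trip free and forbid all others, and Theorem~\ref{thm:lower} would rule out a constant ratio. We write
\[
D_{ij}=h_j(o_j,i)+b_i/w_j .
\]

\subsection{The {\sc LazyTransfer} Algorithm}

Fix $\eps\in(0,1/10]$ and set
\[
\lambda=1+\eps,\qquad K=\frac4\eps,\qquad
Q=1+\Big\lceil\log_\lambda\Big(1+\frac{32}{\eps^2}\Big)\Big\rceil,\qquad
\gamma=\frac{\eps}{16Q}.
\]
The speed is any $s\ge(1+\eps)^3/(1-2\eps)$. Speed $1+7\eps$ suffices, and the theorems follow by rescaling $\eps$. The \emph{age} of job $j$ at time $t$ is $t-r_j$. Its \emph{checkpoints} are the times $r_j+2^k$ for $k\in\mathbb Z$.

\subsubsection{Reservations}

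A machine $i$ with $\ell_{ij}>0$ becomes \emph{admissible} for $j$ at the first checkpoint at which the age of $j$ is at least $D_{ij}/\gamma$, or at time $r_j$ if $D_{ij}=0$. It then remains admissible forever, even after $C_j$. Thus it is admissible at all ages of at least $2D_{ij}/\gamma$. Let $e_j$ be the first time at which $j$ has an admissible machine.

Every machine has a virtual queue. During $[e_j,C_j)$, job $j$ is in the queue of exactly one admissible machine $\sigma_j(t)$. Let $L_i(t)$ be the total weight in queue $i$, and let $L(t)=\sum_iL_i(t)$. The \emph{position} $\pi_j(t)$ is the total weight of $j$ and the jobs ahead of it. The \emph{price} of $j$ is
\[
u_j(t)=\pi_j(t)/\ell_{\sigma_j(t),j}.
\]
At time $e_j$, the job joins the tail of an admissible queue that minimizes $(L_i+w_j)/\ell_{ij}$. It is deleted on completion. Whenever some job $j$ has an admissible machine $i$ with
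\[
\lambda\,(L_i+w_j)/\ell_{ij}<u_j,
\]
it \emph{switches}: it leaves its queue and joins the tail of queue $i$. Switches are made one at a time, take no time, and do not move the job physically. Values at time $t$ refer to the state after all switches at $t$, and the rules below are applied to that state.

\begin{lemma}[\cite{IKMP14}]\label{lem:queues}
The number of switches is finite, and the following hold.
\begin{enumerate}
\item[(a)] The price $u_j$ never increases, and each switch of $j$ divides it by more than $\lambda$.
\item[(b)] If $t\in[e_j,C_j)$ and $i$ is admissible for $j$ at $t$, then $u_j(t)\le\lambda(L_i(t)+w_j)/\ell_{ij}$.
\item[(c)] The weight of a nonempty set of jobs in one queue is at most the position of its last member.
\end{enumerate}
\end{lemma}
\begin{proof}
Deleting a job or appending one never increases the position of another job. With the switching rule, this gives (a). Since $u_j\ge w_j/\max_i\ell_{ij}>0$, each job switches finitely often. Part (b) is the condition under which switching stops, and (c) follows from the definition of position.
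\end{proof}

A \emph{stage} of $j$ is a maximal subinterval of $[e_j,C_j)$ on which its set of admissible machines is constant. Cutting the stages at the times when $j$ switches gives its \emph{stays}. All these intervals are closed on the left and open on the right, and there are finitely many of them.

\subsubsection{Transfer Policy}

Consider a stage that begins when $j$ has age $a$. Every machine that is admissible in this stage has $D_{ij}\le\gamma a$. By~\eqref{eq:triangle}, a trip to such a machine, from another one or from the origin, has overhead at most $2\gamma a$.

The job begins each stay of this stage \emph{absent} and waits for time $2\gamma a$. Any earlier trip is over by then. If the stay has not ended, the job is sent to machine $\sigma_j$; no trip is made if it is already there. If it is there before the stay ends, it is \emph{present} from then until the end of the stay. Hence $j$ is absent for time at most $4\gamma a$ in each stay of the stage.

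\subsubsection{Single Machine Policy}

Each unfinished job is \emph{awake} or \emph{asleep}, and it is released asleep. A job is \emph{ready} if it is present and awake. \textbf{Each machine runs the last ready job in its queue}, and idles if there is none.

A running job makes fictitious payments at rate $\pi_j(t)$, which is $u_j(t)/s$ per unit of work. Let $\alpha_j(t)$ be its total payment and $y_j(t)$ its progress by time $t$. A sleeping job wakes at a checkpoint $t\ge e_j$ if
\begin{equation}\label{eq:wake}
\alpha_j(t)+\max\{q_j,y_j(t)\}\cdot u_j(t)/s\ \le\ Kw_j(t-r_j).
\end{equation}
An awake, unfinished job falls asleep as soon as $\alpha_j(t)=Kw_j(t-r_j)$. Therefore
\begin{equation}\label{eq:budget}
\alpha_j(t)\le Kw_j(t-r_j)\qquad\text{for all }t\ge r_j.
\end{equation}
Since $q_ju_j$ is bounded away from zero, test~\eqref{eq:wake} fails at all sufficiently early checkpoints, and those can be skipped.

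A \emph{readiness event} occurs when a job wakes, falls asleep, becomes present, or ends a stay in which it was present. Jobs that remain in a queue keep their relative order. So every start or resumption on a machine can be charged to a distinct readiness event in its queue.

\begin{lemma}\label{lem:wake}
Job $j$ wakes at most $2+\log_2(p_j/q_j)$ times, and all jobs complete.
\end{lemma}
\begin{proof}
Suppose that $j$ wakes at $t$ and next falls asleep at $t'$. By~\eqref{eq:wake}, it pays at least $\max\{q_j,y_j(t)\}u_j(t)/s$ in between. By Lemma~\ref{lem:queues}(a), it pays at most $u_j(t)/s$ per unit of work. Thus $y_j(t')\ge y_j(t)+\max\{q_j,y_j(t)\}$. When it falls asleep for the $k$th time, we have $2^{k-1}q_j\le y_j<p_j$. This proves the first claim.

It follows that there are finitely many readiness events and changes to the queues. A sleeping job eventually wakes, because the left side of~\eqref{eq:wake} does not grow while it sleeps. If jobs remained after the last event, they would all be awake and at least one would be present. Some job would then run forever at a fixed positive rate, which is impossible.
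\end{proof}

\subsection{Analysis of {\sc LazyTransfer}}

Let $\F=\sum_jw_jF_j$ be the weighted flow-time of the algorithm, so that $\int L(t)\,dt\le\F$. Let $\A$ be the integral over time of the weight of the jobs that are in a queue and absent.

Lemmas~\ref{lem:stable}--\ref{lem:compare} do not depend on the times at which machines become admissible, or on when jobs become present. We will use them again in Section~\ref{sec:count} with different choices.

\subsubsection{The Stability Lemma}

\begin{lemma}[\textbf{Stability Lemma}]\label{lem:stable}
Let $\mu$ be any measure on the time axis that is finite on bounded intervals. One can mark at most $Q$ stays in each stage of each job so that
\[
\sum_j w_j\cdot\mu(\text{unmarked stays of }j)\ \le\ \frac\eps2\int L\,d\mu .
\]
\end{lemma}
\begin{proof}
The endpoints of all stays divide time into finitely many half-open intervals, on each of which all queues are constant. Replace each interval by one whose length is its $\mu$-measure, discarding those of measure zero. Properties (a)--(c) of Lemma~\ref{lem:queues} persist, and consecutive surviving stays of a stage are still separated by a switch. We may therefore assume that $\mu$ is length, denoted $|\cdot|$.

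Let $\delta=\eps/4$ and $R=2/\delta^2$, so that $\lambda^{Q-1}-1\ge R$. For a stage $I=[t_1,t_2)$ of job $j$, let $I'=[t_1,t_1+\delta|I|]$. Mark the stay that contains the right endpoint of $I'$, and the next $Q-1$ stays of the stage, as far as they exist. The stays that precede the marked ones lie in $I'$. Over all jobs and stages, their weighted length is at most $\delta\int L$. Call the remaining unmarked stays \emph{late}.

Suppose that $t$ lies in a late stay of $I$, and let $i=\sigma_j(t)$. Take any $\tau\in I'$. Job $j$ switches at least $Q$ times in $(\tau,t]$. Machine $i$ is admissible at $\tau$, because $\tau$ and $t$ belong to the same stage. By Lemma~\ref{lem:queues}(a) and (b),
\[
\frac{\pi_j(t)}{\ell_{ij}}=u_j(t)\le\lambda^{-Q}u_j(\tau)\le\lambda^{1-Q}\,\frac{L_i(\tau)+w_j}{\ell_{ij}}.
\]
As $w_j\le\pi_j(t)$, this gives
\begin{equation}\label{eq:heavy}
L_i(\tau)\ge R\,\pi_j(t)\qquad\text{for every }\tau\in I'.
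\end{equation}

Now fix a machine $i$. Let $Y_i(t)$ be the weight of the jobs in its queue that are in a late stay at time $t$. Fix $x>0$ and put $U=\{\tau:L_i(\tau)\ge Rx\}$. If $Y_i(t)\ge x$, then the last of those jobs has position at least $x$ by Lemma~\ref{lem:queues}(c). By~\eqref{eq:heavy}, its current stage $I$ satisfies $|I\cap U|\ge\delta|I|$.

Thus $\{t:Y_i(t)\ge x\}$ is covered by finitely many intervals, in each of which $U$ has density at least $\delta$. Take a minimal subcover. No point lies in three of its intervals, since among three intervals with a common point, one is contained in the union of the other two. Hence
\[
\big|\{t:Y_i(t)\ge x\}\big|\ \le\ \frac2\delta\,\big|\{\tau:L_i(\tau)\ge Rx\}\big|.
\]
Integrating over $x>0$ gives $\int Y_i\le\frac{2}{\delta R}\int L_i=\delta\int L_i$. Summing over $i$, the late stays have weighted length at most $\delta\int L$. The total for all unmarked stays is at most $2\delta\int L$.
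\end{proof}

\subsubsection{Payment Lemmas}

Set $u_j(t)=0$ for $t\ge C_j$, and define
\[
z_j(t)=Kw_j(t-r_j)+p_ju_j(t)/s,
\qquad
Z_j=\inf_{t\ge e_j}z_j(t).
\]

\begin{lemma}\label{lem:pay}
Job $j$ pays at most $Z_j$ in total, and it is asleep for total time at most $\eps Z_j/w_j$.
\end{lemma}
\begin{proof}
For any $t\ge e_j$, the payment up to $t$ is bounded by~\eqref{eq:budget}. The payment after $t$ is at most $p_ju_j(t)/s$, since the price never rises. This proves the first claim.

Suppose that $j$ is asleep at a time $t\in(r_j,C_j)$, and let $t_0\le t$ be its latest checkpoint. We claim that $Kw_j(t_0-r_j)\le2Z_j$. There are three cases.

If $t_0<e_j$, then $Kw_j(t_0-r_j)\le Z_j$ by the definition of $Z_j$. If $j$ fell asleep at some $t_1\in[t_0,t]$, then $Kw_j(t_0-r_j)\le\alpha_j(t_1)\le Z_j$. Otherwise $j$ failed test~\eqref{eq:wake} at $t_0$, and so
\[
Kw_j(t_0-r_j)<Z_j+p_ju_j(t_0)/s .
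\]
For $\tau\in[e_j,t_0]$ we have $p_ju_j(t_0)/s\le z_j(\tau)$. For $\tau\ge t_0$ we have $Kw_j(t_0-r_j)\le z_j(\tau)$. So $Kw_j(t_0-r_j)\le Z_j+z_j(\tau)$ for every $\tau\ge e_j$, and the claim follows by taking the infimum.

Consequently $t-r_j\le2(t_0-r_j)\le4Z_j/(Kw_j)=\eps Z_j/w_j$.
\end{proof}

We compare the payments with a fractional schedule that respects admissibility. A \emph{plan with horizons $G_j$} is a family of functions $x_{ij}(t)\ge0$ such that $x_{ij}(t)>0$ only if $r_j\le t\le r_j+G_j$ and $i$ is admissible for $j$ at $t$, and
\[
\sum_jx_{ij}(t)\le1+\eps,\qquad
\sum_i\int\ell_{ij}x_{ij}(t)\,dt=p_j,\qquad
\sum_i\int x_{ij}(t)\,dt\le G_j .
\]

\begin{lemma}\label{lem:compare}
If $\A\le\eps\F$ and there is a plan with horizons $G_j$, then $\F\le\frac5{\eps^2}\sum_jw_jG_j$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:queues}(c), the job running on a machine pays at a rate of at least the ready weight in that queue. Every released, unfinished job is ready, asleep or absent. Lemma~\ref{lem:pay} therefore gives $\F\le\sum_jZ_j+\eps\sum_jZ_j+\A$, and hence
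\begin{equation}\label{eq:income}
(1-\eps)\F\le(1+\eps)\sum_jZ_j .
\end{equation}
Whenever $x_{ij}(t)>0$, we have
\[
Z_j\le z_j(t)\le Kw_jG_j+\frac\lambda s\cdot\frac{p_j\,(L_i(t)+w_j)}{\ell_{ij}} .
\]
This follows from Lemma~\ref{lem:queues}(b) if $t<C_j$, and from $u_j(t)=0$ otherwise. Multiply by $\ell_{ij}x_{ij}(t)/p_j$, integrate over $t$, and sum over $i$ and $j$. Since $\lambda\le s$, we obtain
\begin{equation}\label{eq:expense}
\sum_jZ_j\le(K+1)\sum_jw_jG_j+\frac\lambda s\,(1+\eps)\,\F .
\end{equation}
The choice of $s$ ensures $(1+\eps)^2\lambda/s\le1-2\eps$. So~\eqref{eq:income} and~\eqref{eq:expense} yield
\[
\eps\F\le(1+\eps)(K+1)\sum_jw_jG_j\le\frac5\eps\sum_jw_jG_j.\qedhere
\]
\end{proof}

\subsubsection{Bounding the Overheads}

\begin{lemma}\label{lem:overhead}
We have $\A\le\eps\F$, and the fees paid by the algorithm total at most $\F$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:stable} with $\mu$ equal to length. The unmarked stays contribute at most $\eps\F/2$ to $\A$. In a stage that begins at age $a$, the marked stays contribute at most $4Q\gamma aw_j$. The positive ages at which the stages of $j$ begin are distinct powers of two below $F_j$, so they sum to at most $2F_j$. Hence $\A\le\eps\F/2+8Q\gamma\F=\eps\F$.

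For the fees, consider a stay in a stage that begins at age $a$. It causes a trip or a change of presence only if it outlasts its initial wait. That wait contributes $2\gamma aw_j$ to $\A$. The trip costs at most $2\gamma aw_j$. The beginning and the end of presence are each charged for at most one start, of cost $b_i\le w_jD_{ij}\le\gamma aw_j$. All these fees therefore total at most $2\A$.

The remaining starts are charged to jobs that wake or fall asleep. If $j$ does so at age $a'$, the charge is at most $\gamma a'w_j$, because $\sigma_j$ is admissible. The ages at which $j$ wakes are distinct powers of two, and so they sum to at most $2F_j$. Each time $j$ falls asleep it later wakes, so those ages also sum to at most $2F_j$. In total the fees are at most $(2\eps+4\gamma)\F\le\F$.
\end{proof}

\subsubsection{Comparing with the Optimum}

Fix any feasible unit-speed schedule, with flow-times $F^*_j$. Let $w_jT_j$ be the cost of job $j$ in it, that is, $w_jF_j^*$ plus the fees for its trips and starts. This schedule may use a machine long before it is admissible, so we postpone its work.

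\begin{lemma}\label{lem:plan}
There is a plan with horizons $G_j=O(T_j/(\eps\gamma))$.
\end{lemma}
\begin{proof}
Let $X_{ij}$ be the time that machine $i$ spends on job $j$ in the fixed schedule, with $X_{ij}=0$ if $\ell_{ij}=0$. Then $\sum_i\ell_{ij}X_{ij}=p_j$ and $\sum_iX_{ij}\le F_j^*$.

If $X_{ij}>0$, then $j$ reaches $i$ by a sequence of trips and is started there. By the first inequality of~\eqref{eq:triangle}, these trips have total overhead at least $h_j(o_j,i)$. Their total duration is at most $F_j^*$. Hence $D_{ij}\le T_j$. Define
\[
\Delta_j=2T_j/\gamma,\qquad
G_j=F_j^*+(1+1/\eps)\Delta_j,\qquad
J_j=[r_j+\Delta_j,\ r_j+G_j].
\]
Every machine with $X_{ij}>0$ is admissible for $j$ throughout $J_j$.

It remains to schedule, separately on each machine $i$ and at speed $1+\eps$, tasks of length $X_{ij}$ within the windows $J_j$. By Horn's criterion~\cite{Hor74}, a preemptive schedule exists if, for every interval $[t_1,t_2]$, the tasks whose windows lie inside it have total length at most $(1+\eps)(t_2-t_1)$.

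Suppose that $J_j\subseteq[t_1,t_2]$. Since $|J_j|\ge\Delta_j/\eps$, we have $\Delta_j\le\eps(t_2-t_1)$. Therefore
\[
[r_j,\ r_j+F_j^*]\subseteq[t_1-\eps(t_2-t_1),\ t_2].
\]
The fixed schedule executes all such tasks on machine $i$ inside this last interval, whose length is $(1+\eps)(t_2-t_1)$. So the criterion holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:compare}, \ref{lem:overhead} and~\ref{lem:plan}, the cost of the algorithm is at most
\[
2\F=O\big(\eps^{-3}\gamma^{-1}\big)\sum_jw_jT_j=O\big(Q/\eps^4\big)\sum_jw_jT_j .
\]
Here $\sum_jw_jT_j$ is the cost of an arbitrary unit-speed schedule, and $Q=O(\eps^{-1}\log(1/\eps))$.
\end{proof}

\subsection{Variants}\label{sec:variants}

\paragraph{No Lower Bounds on Sizes.}
Suppose that time sharing is allowed and all $b_i=0$. We can then replace the single machine policy by a weighted form of Latest Arrival Processor Sharing~\cite{EP12}, which uses neither sleep nor $q_j$.

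Let $V_i$ be the present weight in queue $i$, and suppose that $V_i>0$. Lay the present jobs along $[0,V_i]$ in queue order, giving $j$ a segment of length $w_j$. The share $\nu_j$ of job $j$ is the fraction of $[(1-\eps/2)V_i,V_i]$ that its segment covers. Let it pay at rate $(1-\eps/2)V_i\nu_j$. This is at most $2w_j/\eps\le Kw_j$. It is also at most $\nu_j\pi_j$, which is $u_j/s$ per unit of work. So $j$ pays at most $Z_j$, as before.

The payments total $(1-\eps/2)\int\sum_iV_i$, and $w_j(e_j-r_j)\le Z_j/K$. Hence
\[
\F-\A\le\Big(\frac1{1-\eps/2}+\frac\eps4\Big)\sum_jZ_j\le(1+\eps)\sum_jZ_j .
\]
This gives~\eqref{eq:income}, and the rest of the analysis is unchanged. The same replacement applies to Theorem~\ref{thm:restart}, and to Theorem~\ref{thm:count} apart from its count of preemptions.

\paragraph{Trips That Erase Progress.}
We now prove Theorem~\ref{thm:restart}. Take $\lambda=2$, which makes $Q=O(\log(1/\eps))$, and take $s\ge4(1+\eps)^2/(1-2\eps)$. Let $y_j$ denote the progress since the last trip. The doubling argument of Lemma~\ref{lem:wake} applies between consecutive trips and after the last one. So there are finitely many events, and all jobs complete.

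Between two consecutive switches, a job makes no trip after it first becomes present. It therefore receives at most $p_j$ units of work in that period. Each switch at least halves its price, so its payment after any time $t\ge e_j$ is at most
\[
\frac{p_ju_j(t)}{s}\Big(1+\frac12+\frac14+\cdots\Big)=\frac{2p_ju_j(t)}s .
\]
Thus Lemma~\ref{lem:pay} holds with $2p_j$ in place of $p_j$ in the definition of $z_j$. The factor $\lambda/s$ in~\eqref{eq:expense} becomes $4/s$, and the new speed gives $(1+\eps)^2\cdot4/s\le1-2\eps$. So Lemma~\ref{lem:compare} still holds. Lemmas~\ref{lem:stable}, \ref{lem:overhead} and~\ref{lem:plan} are unaffected. The ratio is $O(Q/\eps^4)$ at speed $4+O(\eps)$, which proves the theorem.

\paragraph{Completion Time without Extra Speed.}
Fix $\eps=1/10$ and $s=2$. Simulate {\sc LazyTransfer}, and perform at real time $2t$ what it does at time $t$. This needs only unit speed, and all releases and trips occur early enough. Completion times double and fees are unchanged. If $\OPT$ is the optimum for weighted flow-time plus fees, then the optimum for weighted completion time plus fees is $\sum_jw_jr_j+\OPT$. The simulation costs at most $2\sum_jw_jr_j+O(\OPT)$, so it is $O(1)$-competitive.

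\section{Constant Amortized Migration}\label{sec:count}

In this section trips are instantaneous and there are no fees. The objective is $\sum_jw_jF_j$, and job $j$ reveals its migration cost $c_j$ on release. The cost of a move can no longer be charged to flow-time, so a different transfer policy is needed.

\subsection{The {\sc LazyTransfer-Credit} Algorithm}

Every machine with $\ell_{ij}>0$ is admissible from time $r_j$. Each job therefore has one stage, and $L(t)$ is the weight of all released, unfinished jobs. The queues and the single machine policy are as before.

\paragraph{Transfer Policy.} On release, job $j$ is dispatched to $\sigma_j(r_j)$, and it is present for its first stay. It begins every later stay absent. It keeps a \emph{credit}, initially $0$, and a \emph{fare} $\varphi_j$, initially $c_j$.

Whenever the queues have changed and the switches have ended, we run an auxiliary clock for as long as the absent weight exceeds $\eps L(t)$. No real time passes. While the clock runs, each absent job $j$ earns credit at rate $w_j$. When its credit reaches $\varphi_j$, the job \emph{pays the fare}: its credit is reset to $0$, its fare is multiplied by $1+1/(4Q)$, it is moved to $\sigma_j(t)$ if it is elsewhere, and it is present for the rest of the stay. Each absent job reaches its fare in finite clock time, so the clock stops.

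\subsection{Analysis of {\sc LazyTransfer-Credit}}

We prove the three parts of Theorem~\ref{thm:count} in turn.

\paragraph{Flow-time.} At every real time the absent weight is at most $\eps L(t)$. In particular, some job is present whenever any job is alive, so Lemma~\ref{lem:wake} still holds. Also $\A\le\eps\F$. Any unit-speed schedule is a plan whose horizons are its flow-times. Lemma~\ref{lem:compare} gives the ratio $5/\eps^2$.

\paragraph{Migrations.} Let $\mu$ place at each real time $t$ an atom equal to the time for which the clock ran at $t$. Let $E$ be the total credit earned, and let $\varphi_j$ now denote the final fare. The clock runs only while the absent weight exceeds $\eps L$, so
\[
E\ge\eps\int L\,d\mu .
\]
Apply Lemma~\ref{lem:stable} to this measure. The credit earned in unmarked stays is at most $\frac\eps2\int L\,d\mu\le E/2$. In one stay job $j$ earns at most $\varphi_j$, since it stops earning once it pays. It has at most $Q$ marked stays. Thus $E\le E/2+Q\sum_j\varphi_j$, that is,
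\begin{equation}\label{eq:credit}
E\le2Q\sum_j\varphi_j .
\end{equation}
Suppose that $j$ pays $P_j$ fares. Then $N_j\le P_j$ and $\varphi_j=c_j(1+1/(4Q))^{P_j}$. The fares it pays form a geometric series with sum $4Q(\varphi_j-c_j)$. All fares are paid from credit, so~\eqref{eq:credit} gives
\[
4Q\sum_j(\varphi_j-c_j)\le2Q\sum_j\varphi_j,
\qquad\text{or}\qquad
\sum_j\varphi_j\le2\sum_jc_j .
\]
Since $(1+1/(4Q))^{4Q}\ge2$, we get $\sum_jc_j2^{P_j/(4Q)}\le2\sum_jc_j$. Jensen's inequality then gives $\sum_jc_jP_j\le4Q\sum_jc_j$.

\paragraph{Preemptions.} Job $j$ is present in $1+P_j$ stays. By Lemma~\ref{lem:wake}, it causes at most $2(1+P_j)+2(2+\log_2(p_j/q_j))$ readiness events. If all $c_j=1$, the number of starts and resumptions is therefore at most $(8Q+6)n+2\sum_j\log_2(p_j/q_j)$. This completes the proof of Theorem~\ref{thm:count}.

\subsection{A Matching Lower Bound}\label{sec:lower}

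\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $m_k=n/B^{2k}$. For $0\le k<H$, \emph{group} $k$ consists of $m_k$ machines on which every job has rate $B^k$. All $n$ jobs are released at time $0$, with $w_j=q_j=1$.

We fix the sizes in rounds. At the start of round $k$ we have a set $S_k$ of $m_k$ jobs and a time $t_k$, and the sizes outside $S_k$ are fixed. Consider the run of the algorithm in which the jobs of $S_k$ never finish. Our invariant is that, by time $t_k$ in this run, each of them has been processed in each of the groups $0,\dots,k-1$. Initially $S_0$ contains all jobs and $t_0=0$.

We claim that at least $m_k/B$ jobs of $S_k$ are eventually processed in group $k$. Suppose not. Counting the slower groups, group $k$ and the faster groups separately, the total rate at which $S_k$ is processed is always at most
\[
s\Big(m_kB^{k-1}+\frac{m_k}B\,B^k+\sum_{k'>k}m_{k'}B^{k'}\Big)\le4s\,m_kB^{k-1}.
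\]
For a large $T$, give each $j\in S_k$ the size $y_j(T)+1$. The run is unchanged up to time $T$, so the algorithm pays at least $m_kT$. An offline schedule can first finish the jobs outside $S_k$, and then give each job of $S_k$ its own machine in group $k$. It pays at most $4s\,m_kT/B+O(1)$, where the last term is independent of $T$. As $T$ grows, the resulting lower bound on the ratio tends to $B/(4s)>\kappa$, a contradiction.

Choose $t_{k+1}\ge t_k$ by which $m_k/B$ jobs of $S_k$ have been processed in group $k$. These $n/B^{2k+1}$ jobs have used $k+1$ different groups, so each has migrated at least $k$ times. Let $S_{k+1}$ consist of $m_{k+1}$ of them. Give every other job of $S_k$ the size $y_j(t_{k+1})+1$, and in the last round do the same for $S_H$. Neither these choices nor later ones alter the run up to time $t_{k+1}$. So the invariant is maintained, and all the migrations we counted occur in the final instance.
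\end{proof}

\end{document}
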